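\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{cov}

\title{Linear Hitting Times for Coalescing-Branching Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round of a coalescing-branching random walk, every active vertex picks two random neighbours, and the picked vertices form the next active set. We show that on every connected $n$-vertex graph this process reaches any given vertex within $O(n)$ rounds in expectation, and hence typically covers the graph within $O(n\log n)$ rounds. Both bounds are tight. The conjectured $O(n\log n)$ bound was known for trees and for regular graphs, whereas the general bound was $O(n^2\log n)$.

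More precisely, our result holds whenever the second pick is made with a fixed probability $b>0$. It follows from a local estimate, in which the vertices that are further from the target than the starting point are discounted exponentially in their distance. The proof adapts an exploration argument of Diskin, Erde, Kang, and Krivelevich, from percolation on regular graphs, to an infection process on an arbitrary graph.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}
In 2013, Dutta, Pandurangan, Rajaraman, and Roche \cite{DPRR} introduced the \emph{coalescing-branching random walk}, or \emph{cobra walk}, to model the spread of a message or a disease through a network whose nodes have no memory. Let $G=(V,E)$ be a finite connected simple graph on $n\ge2$ vertices, and let $u\in V$. Initially the set of \emph{active} vertices is $C_0=\{u\}$. In round $t\ge1$, every vertex of $C_{t-1}$ picks two neighbours, uniformly and independently, and $C_t$ is the set of all the picked vertices. A vertex which is picked several times is thus activated only once, and a vertex which is not picked becomes inactive. The \emph{hitting time} of $v$ and the \emph{cover time} are
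\[
H(u,v)\coloneqq\min\{t\ge0\colon v\in C_t\}\qquad\text{and}\qquad \cov(u)\coloneqq\max_{v\in V}H(u,v).
\]

The cobra walk sits between two classical processes. With a single pick per round it is the simple random walk, whose hitting and cover times can be of order $n^3$ (see \cite{F95}). If instead active vertices stay active forever, we obtain a form of randomised broadcast. There, a message crosses an edge $xy$ after $O(d(x))$ rounds in expectation, and the degrees along a shortest path sum to at most $3n$. Hence hitting times are $O(n)$ and cover times are $O(n\log n)$, as shown by Feige, Peleg, Raghavan, and Upfal \cite{FPRU}. This argument fails for the cobra walk, since a vertex which misses the right edge may not get another attempt for a long time.

It was shown in \cite{DPRR} that the cobra walk covers every tree in $O(n\log n)$ rounds. For general graphs, Mitzenmacher, Rajaraman, and Roche \cite{MRR} obtained the bound $O(n^{11/4}\log n)$. Cooper, Radzik, and Rivera then used a dual infection process, which they had introduced in \cite{CRR16}, to prove the following.

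\begin{thm}[\cite{CRR17}]\label{th: CRR}
Let $G$ be a connected $n$-vertex graph with maximum degree $\Delta$. Then \textbf{whp}\footnote{With high probability, that is, with probability tending to $1$ as $n$ tends to infinity.} the cover time of the cobra walk on $G$ is $O(|E(G)|+\Delta^2\log n)$, which is $O(n^2\log n)$.
\end{thm}

To the best of our knowledge, this has remained the best bound for general graphs. For \emph{regular} graphs, Berenbrink, Giakkoupis, and Kling \cite{BGK} proved the tight bounds $O(\phi^{-1}\log n)$, where $\phi$ is the conductance, and $O(n\log n)$. It has been conjectured that the latter bound holds for all graphs (see the concluding remarks of \cite{CRR17}).

\begin{question}\label{q: main}
Does the cobra walk typically cover every connected $n$-vertex graph within $O(n\log n)$ rounds?
\end{question}

Let us indicate where the difficulty lies. Consider two cliques of order $n/2$ joined by an edge. A single particle needs $\Omega(n^2)$ steps to cross this edge, even if we may choose which of its two picks to follow. The cobra walk is faster only because it maintains a population of linear size in the first clique. In a general graph it is not clear where such populations settle, nor how large they become, since the particles may drift through vertices of very different degrees.

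A related issue arises in percolation. Diskin, Erde, Kang, and Krivelevich \cite[Section 4]{DEKK} showed that in supercritical percolation on a regular graph of growing degree, almost every vertex has many neighbours in large components, whatever the geometry of the graph. They explore the clusters of the neighbours of a fixed vertex one after the other, and use a dichotomy. An exploration which stays away from the large clusters found earlier grows like a supercritical branching process. An exploration which runs into those clusters has a good chance of attaching its root to them. Thus collisions, which usually obstruct the comparison with a branching process, count as progress. This idea is the starting point of our proof.

\subsection{Main results}
We work with a slightly more general process, also considered in \cite{CRR16,CRR17}. Given $b\in(0,1]$, in the \emph{$b$-cobra walk} every active vertex picks one uniformly random neighbour and, independently with probability $b$, a second one. The usual cobra walk is the case $b=1$. Our first result answers Question \ref{q: main}.

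\begin{theorem}\label{th: main}
There is an absolute constant $C$ such that the following holds for every $b\in(0,1]$, every connected $n$-vertex graph $G$, and the $b$-cobra walk on $G$.
\begin{enumerate}[(a)]
\item\label{i: hit} For all $u,v\in V(G)$, we have $\E[H(u,v)]\le Cb^{-3}n$.
\item\label{i: cover} For all $u\in V(G)$, we have $\E[\cov(u)]\le Cb^{-3}n\log n$. Furthermore, for every $a\ge1$,
\[
\Prob\left[\cov(u)>Ca\,b^{-3}n\log n\right]\le n^{-a}.
\]
\end{enumerate}
\end{theorem}

For fixed $b$, both parts are tight, as the star shows (see Section \ref{s: tight}). Additional picks only enlarge the active set, so the bounds for $b=1$ also hold when each vertex picks three or more neighbours. We have not tried to optimise the dependence on $b$.

Theorem \ref{th: main} is a consequence of the following local estimate. Here and below, $x_+\coloneqq\max\{x,0\}$.

\begin{theorem}\label{th: local}
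Let $b\in(0,1]$, let $G$ be a connected graph, and let $u,v\in V(G)$. Then the $b$-cobra walk satisfies
\[
\E[H(u,v)]\le \frac{2\cdot10^7}{b^3}\sum_{z\in V(G)}\left(1-\frac{b}{20}\right)^{\left(\dist(v,z)-\dist(v,u)\right)_+}.
\]
\end{theorem}

In particular, the expected time to cross an edge is bounded by a discounted count of the \emph{vertices} near that edge. This plays the role of the degree in the argument of \cite{FPRU}. Applying it to each edge of a shortest path, we find that $\E[H(u,v)]=O(\dist(u,v))$ for fixed $b$ in any family of graphs of uniformly subexponential growth. Linear speed was shown for grids in \cite{MRR}.

Besides the dichotomy from \cite{DEKK}, we borrow two tools. The first is the duality with an infection process \cite{CRR16}. The second is the use of a choice between two random neighbours to bias a walk towards a target, as in \cite{MRR} and in the work of Georgakopoulos, Haslegrave, Sauerwald, and Sylvester \cite{GHSS} (see also \cite{ABKLP}). The main new ingredient is Lemma \ref{l: key}, a quantitative form of the dichotomy which needs no assumption on the degrees and applies to a process in which vertices recover.

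The rest of the paper is organised as follows. Section \ref{s: prel} introduces a tilted version of the cobra walk and its dual infection process. In Section \ref{s: growth} we study the descendants of a single infected vertex; this is the core of the argument. We prove Theorems \ref{th: main} and \ref{th: local} in Section \ref{s: proof}, show their tightness in Section \ref{s: tight}, and close with some open questions in Section \ref{s: discussion}.

\section{Preliminaries}\label{s: prel}
We write $y\sim z$ if $y$ and $z$ are adjacent, and $d(y)$ for the degree of $y$. Logarithms are natural. We write $A+y$ and $A-y$ for $A\cup\{y\}$ and $A\setminus\{y\}$. Functions on vertices are extended to sets by summation, for example $\psi(S)=\sum_{y\in S}\psi(y)$ and $K(y,S)=\sum_{z\in S}K(y,z)$. For $S\subseteq V$, let $H(u,S)\coloneqq\min_{z\in S}H(u,z)$. Throughout the paper, we set
\[
\beta\coloneqq\frac b4\qquad\text{and}\qquad\lambda\coloneqq1-\frac b{10}\ge\frac9{10}.
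\]

Fix the target $v$. The \emph{level} of a vertex $y$ is $|y|\coloneqq\dist(v,y)$. Let $L_i$ be the set of vertices of level $i$, let $B_i\coloneqq L_0\cup\dots\cup L_i$, and let $R$ be the largest level. For $0\le j<R$, define
\[
D_j\coloneqq\max_{z\in L_{j+1}}\E[H(z,B_j)],
\]
and let $D_j\coloneqq0$ for $j\ge R$. These quantities are finite, since following the first picks yields a simple random walk.

It is convenient to let every vertex, active or not, make its picks in every round. This defines a cobra walk starting from any vertex at any time. If $\sigma$ is a stopping time and $y\in C_\sigma$ is selected using only the past, then the walk started from $y$ at time $\sigma$ is a fresh cobra walk contained in the original one. We refer to this as \emph{restarting}. Restarting once at each level shows that
\begin{equation}\label{e: descend}
\E[H(z,B_j)]\le D_j+D_{j+1}+\dots+D_{j+r-1}\qquad\text{for all }j,r\ge0\text{ and }z\in B_{j+r}.
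\end{equation}

\subsection{The tilted walk}\label{s: tilt}
For $y\sim z$, let
\[
K(y,z)\coloneqq\frac{\lambda^{|z|}}{\sum_{z'\sim y}\lambda^{|z'|}},
\]
and let $K(y,z)\coloneqq0$ otherwise. We call the Markov chain with these transition probabilities the \emph{tilted walk}. The next lemma finds a branching version of it inside the cobra walk.

\begin{lemma}\label{l: coupling}
Using additional independent randomness, one can select from the picks of a vertex $y$ in a given round a \emph{primary} pick $p$ and at most one \emph{secondary} pick $q$, such that $p$ and $q$ are independent and, for all $z$,
\[
\Prob[p=z]=K(y,z)\qquad\text{and}\qquad\Prob[q=z]=\beta K(y,z).
\]
With the remaining probability $1-\beta$ there is no secondary pick.
\end{lemma}
\begin{proof}
Let $d=d(y)$, and write $K(y,z)=(1+\epsilon_z)/d$ for $z\sim y$, so that $\sum_{z\sim y}\epsilon_z=0$. The levels of two neighbours of $y$ differ by at most two. Hence $\lambda^2\le1+\epsilon_z\le\lambda^{-2}$, which gives $|\epsilon_z|\le b/4$.

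If $y$ makes only one pick, we declare it primary. If it picks $z_1$ and $z_2$, we declare $z_1$ primary with probability $\frac12+\frac{\epsilon_{z_1}-\epsilon_{z_2}}{2b}\in[\frac14,\frac34]$, and $z_2$ otherwise. The probability that there are two picks, that the primary one is $z$ and that the other one is $z'$, is then
\[
\alpha(z,z')\coloneqq\frac{b+\epsilon_z-\epsilon_{z'}}{d^2}\ge\frac{b}{2d^2}\ge\beta K(y,z)K(y,z').
\]
Therefore $\Prob[p=z]=\frac{1-b}{d}+\sum_{z'\sim y}\alpha(z,z')=K(y,z)$. Finally, we keep the other pick as the secondary pick with probability $\beta K(y,z)K(y,z')/\alpha(z,z')$. Then $\Prob[p=z,\,q=z']=\beta K(y,z)K(y,z')$ for all $z,z'$, as required.
\end{proof}

We denote the primary and secondary picks of $y$ in round $t$ by $p_t(y)$ and $q_t(y)$. A statement such as $q_t(y)\in A$ is false when there is no secondary pick. The \emph{thinned cobra walk} is the process which uses only the primary and secondary picks. It is contained in the $b$-cobra walk.

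The tilted walk is reversible, and we will normalise its weights at a level $j$, where $0\le j<R$. Given $j$, set
\[
\psi(y)\coloneqq\lambda^{|y|-j},\qquad c(y,z)\coloneqq\psi(y)\psi(z)\one[y\sim z],\qquad\pi(y)\coloneqq c(y,V),
\]
so that $\pi(y)K(y,z)=c(y,z)=\pi(z)K(z,y)$. Furthermore, for $r\ge0$ let
\[
W=W_j\coloneqq\sum_{i\ge j}\lambda^{i-j}|L_i|\qquad\text{and}\qquad W_{j,r}\coloneqq\psi(V\setminus B_{j+r})=\sum_{i>j+r}\lambda^{i-j}|L_i|.
\]
Note that $W\ge1$ and $W_{j,r}\le W$. If $|y|>j$, then $\psi(y)\le1$ and all the neighbours of $y$ have level at least $j$. Hence
\begin{equation}\label{e: weights}
c(y,z)\le\psi(z)\qquad\text{and}\qquad\pi(y)\le W\psi(y)\qquad\text{whenever }|y|>j.
\end{equation}
We will also need a standard estimate on the Green function.

\begin{lemma}\label{l: green}
Let $z\in L_{j+1}$ and let $x\notin B_j$. The expected number $g(z,x)$ of visits to $x$ by the tilted walk from $z$ before it hits $B_j$ is at most $\pi(x)/\lambda$. Consequently, this walk hits $B_j$ in expected time at most $W^2/\lambda$.
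\end{lemma}
\begin{proof}
By reversibility, $\pi(z)g(z,x)=\pi(x)g(x,z)\le\pi(x)g(z,z)$. Moreover, $g(z,z)\le1/K(z,B_j)=\pi(z)/c(z,B_j)$. Since $z$ has a neighbour in $L_j$, we have $c(z,B_j)\ge\lambda$, and the first claim follows. For the second, sum over $x$ and use \eqref{e: weights}.
\end{proof}

\subsection{The infection process}\label{s: infection}
Fix $0\le j<R$ and $r\ge0$, and let $B\coloneqq B_{j+r}$ and $U\coloneqq V\setminus B$. A \emph{configuration} is a set $A$ with $B\subseteq A\subseteq V$. We call its vertices \emph{infected}, and the other vertices \emph{healthy}. Starting from a configuration $A_0$, the \emph{infection process} is given by
\[
A_t\coloneqq B\cup\{y\in U\colon p_t(y)\in A_{t-1}\text{ or }q_t(y)\in A_{t-1}\}.
\]
For fixed picks, $A_t$ is increasing in $A_0$. Given $A_{t-1}$, the vertices of $U$ are updated independently. Let
\[
h(z,A)\coloneqq K(z,V\setminus A)
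\]
be the probability that the primary pick of $z$ is healthy in $A$. Then, for $z\in U$,
\begin{equation}\label{e: healthy}
\Prob[z\notin A_t\mid A_{t-1}]\le h(z,A_{t-1}).
\end{equation}

Let $F_t(z)$ be the probability that the thinned cobra walk from $z$ avoids $B$ at all the times $0,\dots,t$. Note that $F_t(z)$ is non-increasing in $t$. If $A_0=B$, then $z\in A_t$ exactly when some sequence of primary and secondary picks, made in rounds $t,t-1,\dots$ in this order, leads from $z$ to $B$ in at most $t$ steps. Reversing the order of the rounds yields the duality from \cite{CRR16}:
\begin{equation}\label{e: duality}
\Prob[z\notin A_t]=F_t(z)\qquad\text{when }A_0=B.
\end{equation}

Finally, we record who infected whom. For $t\ge1$ and $z\in A_t\cap U$, the \emph{parent} of the pair $(z,t)$ is $(p_t(z),t-1)$ if $p_t(z)\in A_{t-1}$, and is $(q_t(z),t-1)$ otherwise. Pairs $(z,t)$ with $z\in B$ or $t=0$ have no parent. This defines a forest on the infected pairs, and we regard every pair as one of its own \emph{descendants}. Observe that a pair whose primary pick is infected always descends from that pick.

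\section{The descendants of an infected vertex}\label{s: growth}
We keep the notation of Section \ref{s: infection}. Let us define the two quantities which we will compare, and then outline the argument.

Start the infection process from a configuration $A$. For $y\in A\cap U$, let $O_t$ be the set of vertices $z$ such that $(z,t)$ is a descendant of $(y,0)$. For an integer $\tau\ge0$, the \emph{yield} of $y$ is
\[
\nu_\tau(y,A)\coloneqq\frac1{\pi(y)}\,\E\left[\sum_{t=0}^{2\tau}\psi(O_t)\right].
\]
Since $O_0=\{y\}$, it follows from \eqref{e: weights} that
\begin{equation}\label{e: base}
\nu_\tau(y,A)\ge1/W.
\end{equation}

Now let $y\in U$ be arbitrary, and let $X_0=y,X_1,X_2,\dots$ be a tilted walk which is independent of the infection process. Its \emph{healthy time} is
\[
Y_\tau\coloneqq\sum_{t=1}^{\tau}\one[X_1,\dots,X_t\in U]\cdot h(X_t,A_{t-1}).
\]
Let $\ell\coloneqq\frac4\beta\log W$ and $f(s)\coloneqq(s-\ell)_+$. For $a\ge0$, define
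\[
Q_\tau(y,A,a)\coloneqq\E\left[f(a+Y_\tau)\right]-f(a).
\]
We think of $a$ as the healthy time accumulated so far. In particular, $Q_\tau(y,A,0)=\E[(Y_\tau-\ell)_+]$.

Our aim is to show that the yield is at least a constant multiple of $Q_\tau(y,A,0)$. By reversibility, the descendants of $y$, weighted by $\pi$, spread along the tilted walk. Where this walk has healthy surroundings, the secondary picks make them multiply (Lemma \ref{l: growth}). However, the descendants may themselves use up the healthy region, and this is where the dichotomy of \cite{DEKK} enters. If the walk from $y$ meets a vertex whose infection is due to $y$, then the primary picks of the neighbours of $y$ can follow the same route, and these neighbours become descendants of $y$ later on. Every such collision is therefore paid for by the yield (Lemma \ref{l: collision}). An induction on time combines the two cases (Lemma \ref{l: key}). Lastly, the edges leaving $B$ start new infections at a steady rate, and their descendants must all fit into $U$. This bounds the healthy time near $B$ (Proposition \ref{p: cut}).

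We begin with the first case of the dichotomy.

\begin{lemma}\label{l: growth}
Let $A$ be a configuration, let $y\in A\cap U$ and let $\tau\ge1$. Then, for the process with $A_0=A$,
\[
\nu_\tau(y,A)\ge\sum_{z\in U}K(y,z)\big(1+\beta h(z,A)\big)\,\E\left[\nu_{\tau-1}(z,A_1+z)\right].
\]
\end{lemma}
\begin{proof}
For $z\in U$, the pair $(z,1)$ is a child of $(y,0)$ exactly when either $p_1(z)=y$, or $p_1(z)\notin A$ and $q_1(z)=y$. By Lemma \ref{l: coupling}, this has probability $K(z,y)(1+\beta h(z,A))$. This event implies that $z\in A_1$, and it is independent of $A_1-z$. Distinct children have disjoint sets of descendants, and those of $(z,1)$ which are counted by $\nu_{\tau-1}$ lie at times at most $2\tau-1$. Hence, by the Markov property,
\[
\pi(y)\nu_\tau(y,A)\ge\sum_{z\in U}K(z,y)\big(1+\beta h(z,A)\big)\,\pi(z)\,\E\left[\nu_{\tau-1}(z,A_1+z)\right].
\]
The claim follows since $\pi(z)K(z,y)=\pi(y)K(y,z)$.
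\end{proof}

We next turn to collisions.

\begin{lemma}\label{l: collision}
Let $A$ be a configuration, let $y\in U$, let $\tau\ge0$ and let $a\ge0$. Then
\[
Q_\tau(y,A-y,a)-Q_\tau(y,A+y,a)\le\nu_\tau(y,A+y).
\]
\end{lemma}
\begin{proof}
Using the same picks, run the processes $(A_t^-)$ and $(A_t^+)$ from $A-y$ and $A+y$, respectively. Let $S_t\coloneqq A_t^+\setminus A_t^-$, and let $O_t$ refer to the descendants of $(y,0)$ in the process $(A_t^+)$.

We first note that $S_t\subseteq O_t$ for all $t$. This is clear for $t=0$. If $t\ge1$ and $z\in S_t$, then $z\in U$ and neither of $p_t(z),q_t(z)$ lies in $A_{t-1}^-$. Thus the parent of $(z,t)$ is of the form $(z',t-1)$ with $z'\in S_{t-1}$, and the inclusion follows by induction.

Let $Y^-_\tau\ge Y^+_\tau$ be the healthy times of the same walk $X$ in the two processes. As $f$ is $1$-Lipschitz, the left-hand side of the claimed inequality is at most
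\begin{equation}\label{e: difference}
\E\left[Y_\tau^--Y_\tau^+\right]=\sum_{t=1}^\tau\Prob\left[X_1,\dots,X_t\in U\text{ and }X_{t+1}\in S_{t-1}\right].
\end{equation}

Fix $1\le t\le\tau$ and a neighbour $z\in U$ of $y$. Trace the primary picks backwards from $(z,2t-1)$, that is, let $Z_0\coloneqq z$ and $Z_i\coloneqq p_{2t-i}(Z_{i-1})$ for $1\le i\le t$. Then $Z$ is a tilted walk from $z$. It is determined by rounds $t,\dots,2t-1$, and so it is independent of $S_{t-1}$. Suppose that $Z_0,\dots,Z_{t-1}\in U$ and $Z_t\in S_{t-1}$. Then $Z_t\in O_{t-1}$. Since infected primary picks are parents, we obtain successively that $Z_i\in O_{2t-1-i}$ for $i=t-1,\dots,0$. In particular $z\in O_{2t-1}$. Therefore,
\[
\Prob\left[X_1,\dots,X_t\in U\text{ and }X_{t+1}\in S_{t-1}\mid X_1=z\right]\le\Prob\left[z\in O_{2t-1}\right].
\]
Substituting this into \eqref{e: difference} and using \eqref{e: weights}, we conclude that
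\[
\pi(y)\,\E\left[Y_\tau^--Y_\tau^+\right]\le\sum_{t=1}^\tau\sum_{z\in U}c(y,z)\,\Prob[z\in O_{2t-1}]\le\sum_{t=1}^\tau\E\left[\psi(O_{2t-1})\right]\le\pi(y)\,\nu_\tau(y,A+y).\qedhere
\]
\end{proof}

We can now combine the two cases. The point is that passing from $y$ to a child $z$ incurs a collision loss proportional to $h(z,A)$, and the growth in Lemma \ref{l: growth} is proportional to the same quantity.

\begin{lemma}\label{l: key}
Let $A$ be a configuration, let $y\in A\cap U$, let $\tau\ge0$ and let $a\ge0$. Then
\[
Q_\tau(y,A,a)\le\frac8\beta\,e^{\beta a/4}\,\nu_\tau(y,A).
\]
\end{lemma}
\begin{proof}
We argue by induction on $\tau$. For $\tau=0$ the left-hand side is zero, so let $\tau\ge1$. Write $\kappa\coloneqq8/\beta$ and $\omega(s)\coloneqq e^{\beta s/4}$. For $z\in U$, write
\[
h_z\coloneqq h(z,A)\qquad\text{and}\qquad M_z\coloneqq\E\left[\nu_{\tau-1}(z,A_1+z)\right].
\]
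If $X_1\in B$, then $Y_\tau=0$. Conditioning on $X_1$ and $A_1$ thus gives
\begin{equation}\label{e: first step}
Q_\tau(y,A,a)=\sum_{z\in U}K(y,z)\Big(f(a+h_z)-f(a)+\E\left[Q_{\tau-1}(z,A_1,a+h_z)\right]\Big).
\end{equation}

The increment $f(a+h_z)-f(a)$ is at most $h_z$, and it vanishes unless $a+h_z>\ell$. In the latter case $\omega(a+h_z)\ge W$, while $M_z\ge1/W$ by \eqref{e: base}. Hence
\begin{equation}\label{e: increment}
f(a+h_z)-f(a)\le h_z\,\omega(a+h_z)M_z.
\end{equation}

By Lemma \ref{l: collision},
\[
Q_{\tau-1}(z,A_1,a+h_z)\le Q_{\tau-1}(z,A_1+z,a+h_z)+\one[z\notin A_1]\cdot\nu_{\tau-1}(z,A_1+z).
\]
The event $z\notin A_1$ is independent of the set $A_1+z$, and by \eqref{e: healthy} it has probability at most $h_z$. Together with the induction hypothesis, this gives
\begin{equation}\label{e: future}
\E\left[Q_{\tau-1}(z,A_1,a+h_z)\right]\le\kappa\,\omega(a+h_z)M_z+h_zM_z.
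\end{equation}

By \eqref{e: increment} and \eqref{e: future}, and since $\omega\ge1$, the bracket in \eqref{e: first step} is at most
\[
(\kappa+2h_z)\,\omega(a+h_z)M_z=\kappa\,\omega(a)\left(1+\frac{\beta h_z}4\right)e^{\beta h_z/4}M_z\le\kappa\,\omega(a)(1+\beta h_z)M_z,
\]
where we used that $(1+s/4)e^{s/4}\le e^{s/2}\le1+s$ for $s\in[0,1]$. Summing over $z$ and applying Lemma \ref{l: growth} completes the induction.
\end{proof}

We now apply this to the infections which are started by $B$. For $y\in U$ and $\tau\ge1$, let
\[
\Gamma_\tau(y)\coloneqq\E\left[\left(\sum_{s=1}^\tau\one[X_1,\dots,X_s\in U]\cdot F_{2\tau}(X_s)-\ell\right)_+\right],
\]
where $X$ is the tilted walk from $y$.

\begin{proposition}\label{p: cut}
For every $\tau\ge1$,
\[
\sum_{y\in U}c(y,B)\,\Gamma_\tau(y)\le\frac{27}{\beta}\,W_{j,r}.
\]
\end{proposition}
\begin{proof}
Run the infection process from $A_0=B$. Call $(y,t)$ a \emph{root} if $y\in U$, $1\le t\le\tau$ and $p_t(y)\in B$. This event has probability $K(y,B)$, implies that $y\in A_t$, and is independent of $A_t-y$. Hence the descendants of $(y,t)$ at times $t,\dots,t+2\tau$, counted only when $(y,t)$ is a root, have expected total $\psi$-weight
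\[
K(y,B)\,\pi(y)\,\E\left[\nu_\tau(y,A_t+y)\right]=c(y,B)\,\E\left[\nu_\tau(y,A_t+y)\right].
\]
The parent of a root lies in $B$, so no root descends from another root. These sets of descendants are thus pairwise disjoint subsets of $U\times\{1,\dots,3\tau\}$, and their total weight is at most $3\tau\psi(U)=3\tau W_{j,r}$. By averaging, there is some $1\le t\le\tau$ such that
\begin{equation}\label{e: packing}
\sum_{y\in U}c(y,B)\,\E\left[\nu_\tau(y,A_t+y)\right]\le3W_{j,r}.
\end{equation}

Fix this $t$, and let $y\in U$. By Lemmas \ref{l: collision} and \ref{l: key},
\begin{equation}\label{e: Q upper}
Q_\tau(y,A_t,0)\le\left(\frac8\beta+1\right)\nu_\tau(y,A_t+y)\le\frac9\beta\,\nu_\tau(y,A_t+y).
\end{equation}
On the other hand, by the Markov property,
\[
\E\left[Q_\tau(y,A_t,0)\right]=\E\left[\left(\sum_{s=1}^\tau\one[X_1,\dots,X_s\in U]\cdot h(X_s,A_{t+s-1})-\ell\right)_+\right],
\]
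where $X$ is independent of the infection process. For $z\in U$ and $1\le s\le\tau$, it follows from \eqref{e: healthy} and \eqref{e: duality} that $\E[h(z,A_{t+s-1})]\ge F_{t+s}(z)\ge F_{2\tau}(z)$. Applying Jensen's inequality conditionally on $X$, we obtain $\E[Q_\tau(y,A_t,0)]\ge\Gamma_\tau(y)$. Together with \eqref{e: packing} and \eqref{e: Q upper}, this proves the proposition.
\end{proof}

\section{Hitting times in arbitrary graphs}\label{s: proof}
Our strategy is to bound the times $D_j$ needed to descend one level. Proposition \ref{p: cut} with $r=0$ leads to a tail bound of order $W_j/t$ for this time, which just fails to be summable. We therefore let the target recede: the longer we have waited for $B_j$, the larger the ball $B_{j+r}$ that we are willing to accept. The waiting time then has a small expectation, and the cost of descending from $B_{j+r}$ afterwards is small enough to be absorbed when we sum over $j$.

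We start by translating Proposition \ref{p: cut} into a statement about the cobra walk.

\begin{lemma}\label{l: tail}
Let $0\le j<R$, $r\ge0$ and $t\ge1$ be integers, and let $z\in L_{j+1}$. Let $\mathcal E$ be the event that the $b$-cobra walk from $z$ avoids $B_j$ at all times in $[0,t]$, and avoids $B_{j+r}$ at all times in $[t,6t]$. Then
\[
t\cdot\Prob[\mathcal E]\le\frac{30}{\beta}\left(W_{j,r}+W_j\sqrt{\frac{W_j}{t}}\right).
\]
\end{lemma}
\begin{proof}
We use the notation of Section \ref{s: growth}, with $\tau\coloneqq2t$. Let $X_0\coloneqq z$ and $X_s\coloneqq p_s(X_{s-1})$. Then $X$ is a tilted walk, and $X_s\in C_s$ for all $s$. For $t<s\le2t$, let $\mathcal G_s$ be the event that $X_0,\dots,X_t\notin B_j$ and $X_t,\dots,X_s\in U$.

If $\mathcal E$ holds, then so does $\mathcal G_s$, and furthermore the thinned cobra walk started from $X_s$ at time $s$ avoids $B$ for $4t=2\tau$ rounds. Hence $\Prob[\mathcal E]\le\E[\one[\mathcal G_s]F_{2\tau}(X_s)]$. Summing over $s$ and writing $\Sigma\coloneqq\sum_{s=t+1}^{2t}\one[\mathcal G_s]F_{2\tau}(X_s)$, we obtain
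\begin{equation}\label{e: split}
t\cdot\Prob[\mathcal E]\le\E[\Sigma]\le\E\left[(\Sigma-\ell)_+\right]+\ell\cdot\Prob[\Sigma>0].
\end{equation}

Say that an \emph{excursion starts at $y$ at time $s_0$} if $X_{s_0}=y\in U$, the walk has not hit $B_j$ by time $s_0$, and either $s_0=0$ or $X_{s_0-1}\in B$. We claim that the expected number of excursions starting at $y$ is at most $c(y,B)/\lambda$. If $r=0$, then there is just one excursion, which starts at $z$, and $c(z,B)\ge\lambda$. If $r\ge1$, then $z\in B$, and every excursion starts with a step from some $x\in L_{j+r}$. By Lemma \ref{l: green}, the expected number of steps from $x$ to $y$ before hitting $B_j$ is $g(z,x)K(x,y)\le c(x,y)/\lambda$, and the claim follows.

If $\Sigma>0$, then an excursion starts at some time $s_0\le t$, and the walk stays in $U$ from time $s_0$ until each time $s$ for which $\mathcal G_s$ holds. For these $s$ we have $1\le s-s_0\le\tau$. Therefore, by the Markov property at the starting times of the excursions and by Proposition \ref{p: cut},
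\begin{equation}\label{e: excursions}
\E\left[(\Sigma-\ell)_+\right]\le\sum_{y\in U}\frac{c(y,B)}{\lambda}\,\Gamma_\tau(y)\le\frac{30}{\beta}\,W_{j,r}.
\end{equation}

Finally, if $\Sigma>0$, then $X$ has not hit $B_j$ by time $t$. By Lemma \ref{l: green} and Markov's inequality, this has probability at most $\min\{1,2W^2/t\}\le W\sqrt{2/t}$. As $\ell=\frac4\beta\log W\le\frac8\beta\sqrt W$, we have $\ell\cdot\Prob[\Sigma>0]\le\frac{12}\beta W\sqrt{W/t}$. The lemma now follows from \eqref{e: split} and \eqref{e: excursions}.
\end{proof}

This yields a recursive bound on the descent times.

\begin{lemma}\label{l: recursion}
For every $j\ge0$,
\[
D_j\le\frac{5000}{\beta}\sum_{r\ge0}(r+1)\lambda^r|L_{j+r}|+\frac37\sum_{r\ge0}8^{-r}D_{j+r}.
\]
\end{lemma}
\begin{proof}
We may assume that $j<R$. Consider the $b$-cobra walk from some $z\in L_{j+1}$. Let $t_0\coloneqq\lceil140W_j/\beta\rceil$ and $t_r\coloneqq8^rt_0$. We split time into the windows $I_0\coloneqq[0,t_1)$ and $I_r\coloneqq[t_r,t_{r+1})$ for $r\ge1$. Let $\sigma$ be the first time $t$ at which $C_t$ meets $B_{j+r}$, where $I_r$ is the window containing $t$. Note that $\sigma$ is a bounded stopping time, since $B_R=V$.

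Let $\mathcal E_r$ be the event that $\sigma\ge t_{r+1}$. It is contained in the event of Lemma \ref{l: tail} with $t=t_r$. Since $W_j/t_r\le8^{-r}$, we obtain
\begin{equation}\label{e: windows}
t_r\cdot\Prob[\mathcal E_r]\le\frac{30}\beta\left(W_{j,r}+8^{-r/2}W_j\right).
\end{equation}
In particular,
\begin{equation}\label{e: geometric}
\Prob[\mathcal E_r]\le\frac{60W_j}{\beta t_r}\le\frac37\cdot8^{-r}.
\end{equation}
Using \eqref{e: windows}, together with $t_0\le141W_j/\beta$ and $\sum_{r\ge0}8^{-r/2}<2$, we also have
\begin{align}
\E[\sigma]&\le t_1+\sum_{r\ge0}t_{r+2}\,\Prob[\mathcal E_r]\le\frac{1128}{\beta}W_j+\frac{1920}{\beta}\left(2W_j+\sum_{r\ge0}W_{j,r}\right)\nonumber\\
&\le\frac{5000}\beta\left(W_j+\sum_{r\ge0}W_{j,r}\right)=\frac{5000}{\beta}\sum_{r\ge0}(r+1)\lambda^r|L_{j+r}|.\label{e: sigma}
\end{align}

Let $\rho$ be such that $\sigma\in I_\rho$. At time $\sigma$ we restart from an active vertex in $B_{j+\rho}$. By \eqref{e: descend}, the conditional expectation of the remaining time until $B_j$ is hit is at most $\sum_{r<\rho}D_{j+r}$. Since $\rho>r$ exactly when $\mathcal E_r$ holds,
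\[
\E[H(z,B_j)]\le\E[\sigma]+\sum_{r\ge0}\Prob[\mathcal E_r]\,D_{j+r}.
\]
We conclude by \eqref{e: geometric} and \eqref{e: sigma}, as $z\in L_{j+1}$ was arbitrary.
\end{proof}

Both theorems now follow by summation.

\begin{proof}[Proof of Theorem \ref{th: local}]
Let $\mu\coloneqq1-\frac b{20}$, so that $\mu\ge\frac{19}{20}$ and $\lambda\le\mu^2$. Let $\theta_j\coloneqq\mu^{(j-|u|)_+}$, and note that $\theta_j\le\mu^{-r}\theta_{j+r}$ for all $j,r\ge0$. Let $D\coloneqq\sum_{j\ge0}\theta_jD_j$, which is finite. Multiplying the inequality of Lemma \ref{l: recursion} by $\theta_j$ and summing over $j$, we obtain
\[
D\le\frac{5000}{\beta}\left(\sum_{r\ge0}(r+1)\mu^r\right)\sum_{i\ge0}\theta_i|L_i|+\frac37\left(\sum_{r\ge0}(8\mu)^{-r}\right)D.
\]
The first bracket equals $400/b^2$. The second is at most $38/33$, so the coefficient of $D$ on the right is less than $\frac12$. Recalling that $\beta=b/4$, it follows that
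\[
D\le\frac{16\cdot10^6}{b^3}\sum_{i\ge0}\theta_i|L_i|.
\]
Since $\theta_j=1$ for $j\le|u|$ and $B_0=\{v\}$, we have $\E[H(u,v)]\le D$ by \eqref{e: descend}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: main}]
Each summand in Theorem \ref{th: local} is at most $1$, which gives \ref{i: hit}. For \ref{i: cover}, let $T\coloneqq\lceil4\cdot10^7b^{-3}n\rceil$. By Markov's inequality, $\Prob[H(z,v)>T]\le\frac12$ for all $z,v\in V$. The active set is never empty, so we may restart from an active vertex every $T$ rounds. This shows that $\Prob[H(u,v)>kT]\le2^{-k}$ for every integer $k\ge0$. By the union bound,
\[
\Prob[\cov(u)>kT]\le\min\left\{1,n2^{-k}\right\}.
\]
Summing over $k$ bounds the expectation, and taking $k=\lceil(a+1)\log_2n\rceil$ gives the tail estimate.
\end{proof}

\section{Tightness of Theorem \ref{th: main}}\label{s: tight}
For completeness, we include the well-known example (see \cite{DPRR}) which shows that the dependence on $n$ cannot be improved.

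\begin{proposition}
Let $G$ be the star on $n$ vertices, with centre $u$, and let $b\in(0,1]$. Then $\E[H(u,v)]\ge n-2$ for every leaf $v$, and \textbf{whp} $\cov(u)\ge(1-o(1))n\log n$.
\end{proposition}
\begin{proof}
At even times only $u$ is active, and in each odd round it picks at most two uniformly random leaves. A given leaf is thus picked in a given odd round with probability at most $\frac2{n-1}$, and so $\E[H(u,v)]\ge2\cdot\frac{n-1}2-1=n-2$. Moreover, at most $t+1$ leaves are picked during the first $t$ rounds. By the coupon collector theorem, \textbf{whp} at least $(1-o(1))n\log n$ picks are needed to see all the leaves.
\end{proof}

\section{Discussion and avenues for future research}\label{s: discussion}
Theorem \ref{th: main} shows that, in the worst case, the cobra walk is as fast as randomised broadcast up to a constant factor, even though its vertices remember nothing. There is also a static counterpart of the process, in which every vertex makes its two picks only once. Holm, King, Thorup, Zamir, and Zwick \cite{HKTZZ} asked whether, in expectation, only $O(n)$ edges of $G$ join distinct components of the resulting subgraph, and this was recently proved by Chen and Chen \cite{CC}. In both settings, a second pick suffices to obtain a bound which is linear in the number of vertices, with no assumption on the degrees.

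Some dependence on $b$ in Theorem \ref{th: main} is unavoidable, since $b=0$ corresponds to the simple random walk. Our proof loses one factor of $b^{-1}$ in Lemma \ref{l: key}, and two more when summing the weights over the levels. We do not know whether the last two are needed.

\begin{question}
Does the $b$-cobra walk satisfy $\E[H(u,v)]=O(n/b)$, uniformly over $b\in(0,1]$ and over all connected $n$-vertex graphs?
\end{question}

Theorem \ref{th: local} says little about graphs whose balls grow quickly, where one expects much smaller hitting times. For regular graphs the conductance bound of \cite{BGK} applies. The star has constant conductance, so any bound for general graphs must take the degrees into account as well. It would be interesting to find a common generalisation of the two results.

Finally, reversibility is essential to our argument. It ensures that the descendants in Lemma \ref{l: growth} spread along the same walk as the one traced by the primary picks in Lemma \ref{l: collision}. In an Eulerian digraph these two walks run in opposite directions, and collisions no longer lead back to the neighbours of the original vertex.

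\begin{question}
What is the largest possible expected hitting time of the cobra walk on a connected Eulerian digraph with $n$ vertices and no parallel arcs?
\end{question}

\end{document}
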